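\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\setlist[enumerate]{label=\textbf{\alph*)},itemsep=0.5mm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ct}{\C(\!(t)\!)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\per}{\operatorname{per}}
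\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Span}{\operatorname{Span}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the linear growth of spaces of values of $G$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(z)=\sum A_kz^k$ be a non polynomial $G$-function and $\beta$ a rational number. The values at an algebraic point $\alpha$ of the series $\sum_k A_kz^{k+n}/(k+\beta+n)^s$, for $n\ge1$ and $s\le S$, span a space whose dimension lies between constant multiples of $\log S$ and of $S$, by theorems of Fischler--Rivoal and Lepetit. We determine its true size at the level of formal periods. Suppose that $F$ is a period function and that $|\alpha|$ is multiplicatively independent of the moduli of the singularities. Then the formal periods attached to these values span a space of dimension at least $\rho S-O(1)$, where $\rho$ is the minimal order of a recurrence satisfied by $(A_k)$. This holds on every branch of $F$. The Kontsevich--Zagier conjecture therefore implies that the dimension is exactly $\rho S+O(1)$. Without any conjecture, and for every $G$-function, we also prove a linear lower bound for the space obtained by adding the primitives normalized at infinity.
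\end{abstract}

\section{Introduction}\label{sec:intro}

Following Siegel, a power series $F(z)=\sum_{k\ge0}A_kz^k$ with algebraic coefficients is called a \emph{$G$-function} when:
\begin{enumerate}
\item some nonzero operator of $\Qbar(z)[\dd/\dd z]$ annihilates it;
\item the moduli of the Galois conjugates of $A_k$ grow at most geometrically with $k$;
\item so does the least common denominator of $A_0,\dots,A_k$.
\end{enumerate}

We fix a number field $\K\subset\C$, a non polynomial $G$-function $F\in\K[[z]]$ and $\beta\in\Q\setminus\Z_{<0}$. For $n\ge1$ and $s\ge0$, put
$$F_{\beta,n}^{[s]}(z)=\sum_{k=0}^\infty\frac{A_k}{(k+\beta+n)^s}\,z^{k+n}.$$
We also fix $\alpha\in\K^*$ and a path $\fp$ from $0$ to $\alpha$ along which $F$ can be continued analytically. The path begins with a segment and does not come back to $0$. Values at $\alpha$ always refer to continuation along $\fp$. We are interested in the dimension of
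$$\Phi_{\alpha,\beta,S}=\Span_\K\big(F_{\beta,n}^{[s]}(\alpha),\ n\ge1,\ 0\le s\le S\big).$$

For $\alpha$ in the disc of convergence, Fischler and Rivoal \cite{FR1} (when $\beta=0$) and Lepetit \cite{Lep} (for every $\beta$) proved that
$$\log S\ll\dim_\K\Phi_{\alpha,\beta,S}\ll S.$$
This extends the results of Rivoal \cite{Riv} and Marcovecchio \cite{Mar} on polylogarithms. For $\beta=0$, the disc is replaced with a star-shaped domain in \cite{FR2}. In the case of polylogarithms, Fischler \cite{Fis} raised the lower bound to the order $\sqrt{S/\log S}$; see also \cite{Mis}.

These results leave open the basic question: is the growth linear, and with which slope? A natural candidate for the slope is the least order $\rho=\rho(F)\ge1$ of a nonzero linear recurrence, with coefficients in $\C[k]$, satisfied by $(A_k)$ for all large $k$. This guess cannot always be right, because of identities such as $\mathrm{Li}_s(z^2)=2^{s-1}(\mathrm{Li}_s(z)+\mathrm{Li}_s(-z))$; see Section~\ref{sec:examples}. We shall give an explicit condition on $\alpha$ which rules out all but boundedly many relations of geometric origin. It applies to the following class of functions.

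\begin{defi}\label{def:period}
Let $\Sigma\subset\Qbar^*$ be finite and $U=\mathbb{G}_m\setminus\Sigma$. We say that $F$ is a \emph{period $G$-function with singularities in $\Sigma$} if, near $0$,
$$\Omega\,F(z)=\int_{\gamma(z)}\omega(z),\qquad \Omega\in\C^*,$$
with the following data: a topologically locally trivial family $(Y_z,Z_z)_{z\in U}$ of pairs of varieties, defined over $\Qbar$; an algebraic section $\omega$ of $H^i_{\mathrm{dR}}(Y_z,Z_z)$ over $U$, defined over $\Qbar$; and a flat section $\gamma$ of $H_i(Y_z,Z_z;\Qbar)$ over a punctured disc centered at $0$.
\end{defi}

Algebraic functions, polylogarithms and diagonals of rational functions are of this kind, as are the examples of Section~\ref{sec:examples}. For such an $F$, we always assume that $\fp\setminus\{0\}\subset U$. We write $G_\Sigma$ for the subgroup of $\R_{>0}$ generated by the $|a|$, $a\in\Sigma$. Our condition on $\alpha$ is
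\begin{equation}\label{eq:star}
|\alpha|^m\notin G_\Sigma\quad\text{for every integer }m\ge1.
\end{equation}
When $\Sigma=\{1\}$, it just means that $|\alpha|\ne1$.

Recall that the $\Qbar$-algebra of \emph{formal periods} is generated by symbols $(X,X',\omega,\gamma)$, where $(X,X')$ is a pair of varieties over $\Qbar$, $\omega$ a de Rham class and $\gamma$ a homology class. The relations are bilinearity, change of variables and Stokes' formula, and the symbol of $2\pi i$ is inverted. The \emph{Kontsevich--Zagier conjecture} asserts that integration maps this algebra injectively into $\C$; see \cite{KZ} and \cite[Chapter 13]{HMS}. In Subsection~\ref{subsec:hodge} we construct, for $n,s\ge1$, a formal period $\mathbf F_n^{[s]}$ whose value is
\begin{equation}\label{eq:value}
(-1)^{s-1}\,2\pi i\,\Omega\,\alpha^\beta F_{\beta,n}^{[s]}(\alpha).
\end{equation}
Our main result is unconditional.

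\begin{Th}\label{th:formal}
Let $F$ be a non polynomial period $G$-function with singularities in $\Sigma$.
\begin{enumerate}
\item For every $\alpha$, there is $u>0$ such that $\mathbf F_1^{[1]},\dots,\mathbf F_1^{[S]}$ span a $\Qbar$-vector space of dimension at least $uS$ for all large $S$.
\item If \eqref{eq:star} holds, there is $s_0$ such that the formal periods $\mathbf F_n^{[s]}$, for $1\le n\le\rho$ and $s\ge s_0$, are linearly independent over $\Qbar$.
\end{enumerate}
\end{Th}

Together with an elementary upper bound, it gives the following statement.

\begin{Th}\label{th:values}
Let $F$ be as in Theorem~\ref{th:formal}, and assume the Kontsevich--Zagier conjecture. Then $\dim_\K\Phi_{\alpha,\beta,S}\asymp S$ for every $\alpha$. If \eqref{eq:star} holds, then
$$\dim_\K\Phi_{\alpha,\beta,S}=\rho S+O(1).$$
\end{Th}

Here $\beta$ is arbitrary, and $\alpha$ may lie outside the disc of convergence, on any branch. The implied constants depend on $F$, $\beta$, $\alpha$ and $\fp$.

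We stress that Theorem~\ref{th:values} is conditional: we do not obtain an unconditional linear lower bound for $\Phi_{\alpha,\beta,S}$ itself in general. Proofs of period conjectures for large classes of motives were announced by OpenAI in December 2026; see the account in \cite{Xia}. We do not know whether they cover the cases needed here, and we make no use of them.

What we can prove for every $G$-function, with no conjecture, concerns a larger space. Let $\Delta$ be an open sector with vertex $0$ which contains no singularity of the minimal operator of $F$. For $\alpha\in\Delta\cap\Qbar$, take $\fp=[0,\alpha]$ and consider the integral along the ray through $\alpha$,
$$y^\infty(t)=\int_\alpha^\infty(z/\alpha)^tz^{\beta}F(z)\,\dd z .$$
It converges for $\operatorname{Re}t\ll0$ and extends meromorphically to $\C$. Its Laurent coefficients at $t=0$ play the role of the $F_{\beta,1}^{[s]}(\alpha)$ when primitives are normalized at $\infty$ instead of $0$. Let $d_\alpha(S)$ be the dimension of the $\Qbar$-vector space spanned by these coefficients up to order $S-1$ and by $F_{\beta,1}^{[1]}(\alpha),\dots,F_{\beta,1}^{[S]}(\alpha)$.

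\begin{Th}\label{th:twosided}
Let $F$ be any non polynomial $G$-function. There is a constant $e=e(F,\beta,\Delta)$ such that
$$d_\alpha(S)+d_{\alpha'}(S)\ge S-e$$
for all $S$ and all distinct $\alpha,\alpha'\in\Delta\cap\Qbar$. In particular, $\limsup_S d_\alpha(S)/S\ge1/2$ for every $\alpha\in\Delta\cap\Qbar$, with at most one exception.
\end{Th}

Let us describe the proof of Theorem~\ref{th:formal}. The values are Taylor coefficients of incomplete Mellin transforms. They are periods of a tower of mixed Hodge structures, and the formal relations are stable under two natural operators. The first one is the Hodge grading; it splits a relation into relations that involve boundedly many consecutive values of $s$. The second one compares this grading with its complex conjugate, and moves relations from one value of $s$ to lower ones. If there are too many relations, we find a family of them whose coefficients form a linear recurrent sequence in $s$. Such a family is a functional equation between dilates of Mellin transforms, which \eqref{eq:star} excludes.

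Several ingredients are classical. The tower is built with the logarithm sheaf of Beilinson and Deligne \cite{BD}. For polylogarithms, the use of the grading and of weight-lowering operators to separate formal periods is standard \cite{Gon,Bro}. The difference equations of Mellin transforms were studied by Loeser and Sabbah \cite{LS}, and the Taylor coefficients of these transforms were viewed as periods by Bloch and Vlasenko \cite{BV}. What is specific to this paper is the treatment of an arbitrary variation, whose Hodge structure is unknown, by reduction to functional statements.

In Section~\ref{sec:main} we deduce Theorems~\ref{th:formal} and~\ref{th:values} from Proposition~\ref{prop:main}. Section~\ref{sec:poincare} contains the results on difference equations that we need, and Proposition~\ref{prop:main} is proved in Section~\ref{sec:relations}. Section~\ref{sec:twosided} contains the proof of Theorem~\ref{th:twosided}, which is independent of the rest. Section~\ref{sec:examples} is devoted to examples.

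\section{Proof of the main result}\label{sec:main}

\subsection{A recurrence relation between generating series}\label{subsec:rec}

Put $\theta=z\,\dd/\dd z$ and fix a determination of $\log z$ along $\fp$. Let $\varphi(z)=\sum_{m\ge m_0}a_mz^{m+\beta}$ be a convergent series that can be continued along $\fp$. For $\operatorname{Re}t$ large, we set
$$y[\varphi](t)=\int_\fp(z/\alpha)^t\varphi(z)\frac{\dd z}{z}.$$
Cut the path near $0$ and integrate the first part term by term. This shows that $y[\varphi]$ is meromorphic on $\C$, with at most simple poles, located at the points $-m-\beta$, and that
\begin{equation}\label{eq:residue}
\operatorname{Res}_{t=-m-\beta}\,y[\varphi]=a_m\alpha^{m+\beta}.
\end{equation}
If only finitely many $a_m$ are nonzero, then $y[\varphi]$ is a rational function. An integration by parts gives
\begin{equation}\label{eq:ipp}
y[\theta\varphi]+t\,y[\varphi]=\varphi(\alpha).
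\end{equation}
The functions $y_n=y[z^{n+\beta}F]$ are the generating series of our values:
\begin{equation}\label{eq:gen}
y_n(t)=\alpha^\beta\sum_{s\ge1}F_{\beta,n}^{[s]}(\alpha)(-t)^{s-1}.
\end{equation}
This is clear when the endpoint is near $0$, and follows in general by continuation along $\fp$.

\begin{lem}\label{lem:upper}
Let $F$ be any non polynomial $G$-function.
\begin{enumerate}
\item The functions $1,y_1,\dots,y_\rho$ are linearly independent over $\C(t)$.
\item We have $\dim_\K\Phi_{\alpha,\beta,S}\le\rho S+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{a)} If $\sum_{n=1}^\rho R_ny_n$ is rational, with $R_n\in\C(t)$, then \eqref{eq:residue} gives $\sum_nR_n(-m-\beta)A_{m-n}=0$ for large $m$. This recurrence has order less than $\rho$, so all the $R_n$ vanish.

\textbf{b)} By linear algebra, a recurrence of order $\rho$ exists with coefficients in $\K[k]$. After multiplication by a polynomial, it reads $\sum_{j=0}^\rho p_j(k)A_{k-j}=0$ for all $k\in\Z$, where $p_\rho\ne0$ and $A_k=0$ for $k<0$. Hence $\sum_jp_j(\theta-n-\beta)(z^{n+j+\beta}F)=0$.

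Let $\Theta$ be the $\K$-span of the numbers $\theta^jF(\alpha)$, $j\ge0$. It has finite dimension, because the Taylor coefficients of $F$ at $\alpha$ satisfy a linear recurrence over $\K[k]$. By \eqref{eq:ipp},
$$\sum_{j=0}^\rho p_j(-t-n-\beta)\,y_{n+j}(t)\in\alpha^\beta\Theta[t]\qquad(n\ge1).$$
Thus every $y_n$ is a $\K(t)$-linear combination of $y_1,\dots,y_\rho$ and of a fixed basis of $\alpha^\beta\Theta$. Since $p_\rho(-n-\beta)\ne0$ for large $n$, the coefficients of these combinations have poles at $0$ of order at most some $e$ independent of $n$. By \eqref{eq:gen}, $\Phi_{\alpha,\beta,S}$ is contained in the sum of $\Theta$ and of the span of the $F_{\beta,n}^{[s]}(\alpha)$ with $n\le\rho$ and $1\le s\le S+e$.
\end{proof}

\subsection{Study of an auxiliary mixed Hodge structure}\label{subsec:hodge}

Until the end of Section~\ref{sec:relations}, $F$ is as in Definition~\ref{def:period}. We use two groups of standard facts.

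\begin{description}
\item[(H1)] The cohomology of a topologically locally trivial family of pairs over $U$ is an admissible variation of mixed Hodge structure. Its connection has regular singularities and rational exponents. For any admissible variation $\mathbb W$ on $U$, the group $H^1(U,\{\alpha\};\mathbb W)$ carries a functorial mixed Hodge structure. Its Hodge filtration $\Fil$ is induced by the filtrations of the fibre at $\alpha$ and of the logarithmic de Rham complex of Deligne's canonical extension. The Leray spectral sequence of the family is compatible with the Hodge structures and with the de Rham $\Qbar$-structures. See \cite{Del,SZ,Sa1,Sa2}.
\item[(H2)] Every mixed Hodge structure $H$ has Deligne's splitting $H_\C=\bigoplus I^{p,q}$, for which $\Fil^p=\bigoplus_{p'\ge p}I^{p',q}$. There is a unique automorphism $\tau$ of $H_\C$ such that
$$\tau(I^{p,q})=\overline{I^{q,p}},\qquad(\tau-1)I^{p,q}\subset\bigoplus_{p'<p,\ q'<q}I^{p',q'}.$$
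The splitting and $\tau$ are functorial and compatible with tensor products. See \cite[(2.13) and (2.20)]{CKS}.
\end{description}

Take the fibre product of the family with the covering $w^{\operatorname{den}(\beta)}=z$ of $U$. Let $\VV$ be the resulting variation and $(\cV,\nabla)$ its algebraic connection; we write $\theta$ also for $\nabla_{z\,\dd/\dd z}$. After changing $\omega$ and $\gamma$, we have
$$\langle\gamma,\omega\rangle=\Omega z^\beta F(z).$$
Here $\omega\in\cV(U)$ is defined over $\Qbar$, and $\gamma$ is a flat section of $\VV^\vee\otimes\Qbar$ along $\fp$ which is multiplied by $e^{2\pi i\beta}$ after one turn around $0$. For any complex algebraic section $\eta\in\cV(U)$, regularity at $0$ gives an expansion
$$\langle\gamma,\eta\rangle=\sum_{m\gg-\infty}a_m(\eta)z^{m+\beta}.$$
We put $y_\eta=y[\langle\gamma,\eta\rangle]$, so that $y_{z^n\omega}=\Omega y_n$.

\medskip

We now recall the logarithm sheaves. Let $\LL_S$ be the trivial bundle on $U$ with basis $1,t^{-1},\dots,t^{-S}$, these being viewed in $\C[t,t^{-1}]/t\C[t]$. Its connection is $\dd+t\,\dd z/z$. A basis of its rational flat sections is given by the $(z/\alpha)^{-t}(2\pi it)^{-k}$. The steps $\Fil^p$ and $W_{2p}$ are spanned by the $t^{-k}$ with $k\ge p$ and $k\le p$ respectively. Then $\LL_1$ is the variation $H^1(\mathbb G_m\times\mathbb A^1,\{(\alpha,0),(z,1)\})$, and $\LL_S\simeq\operatorname{Sym}^S\LL_1$. The fibre of $\LL_S$ at $\alpha$ is $\bigoplus_{k=0}^S\Q(-k)$. We define
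$$M_S=H^1(U,\{\alpha\};\VV\otimes\LL_S)_\C .$$

The pair $(U(\C),\{\alpha\})$ has the homotopy type of a bouquet of circles with its vertex. Its cohomology with values in a local system is therefore concentrated in degree $1$, and is an exact functor. This has two consequences.

First, by the K\"unneth formula and the Leray spectral sequence, $M_S$ is a direct summand of a cohomology group of a pair of varieties over $\Qbar$, compatibly with all the structures.

Second, the $M_S$ form an increasing sequence. On their union $M$, multiplication by $2\pi it$ is a surjective morphism of type $(-1,-1)$, and $\ker t^{S+1}=M_S$.

Put $M^p=\bigoplus_qI^{p,q}(M)$ and $r=\dim M_0$. Choose $c_0$ such that $M_0\subset\bigoplus_{p\le c_0}M^p$. Then $t:M^p\to M^{p-1}$ is always surjective, and it is bijective for $p>c_0$. It follows that $\dim M^p=r$ for $p\ge c_0$, and that $M_S\subset\bigoplus_{p\le S+c_0}M^p$. Consider
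$$T=\{(x_k)_{k\in\Z}\in M^\Z:\ tx_k=x_{k-1}\},\qquad E=\{x\in T:\ x_k\in M^k\text{ for all }k\}.$$
If $x\in T$, then $x_k=0$ for $k\ll0$. So $T$ is a $\Ct$-vector space, with $(t^jx)_k=x_{k-j}$. The map $x\mapsto x_p$ identifies $E$ with $M^p$ for $p\ge c_0$, whence $\dim_\C E=r$.

For $x\in T$, let $x^{(j)}_k$ be the component of $x_{k+j}$ in $M^k$. Then $x^{(j)}\in E$, $x^{(j)}=0$ for $j\ll0$, and $x=\sum_jt^jx^{(j)}$. Therefore
$$T=E\otimes_\C\Ct .$$
Moreover, $x$ lies in $E\otimes\C[t,t^{-1}]$ if and only if there is $c$ such that $x_k\in\Fil^{k-c}M$ for all $k$.

\medskip

A class in $M_S$ is represented by a $1$-form together with a vector of the fibre at $\alpha$. For $\eta\in\cV(U)$, $v\in\cV_\alpha$ and $k\ge0$, let
$$[\eta]_k=\Big(\eta\otimes t^{-k}\,\frac{\dd z}z,\ 0\Big),\qquad[v]^\partial_k=(0,\ v\otimes t^{-k}).$$
Setting these classes equal to $0$ for $k<0$, we get elements $[\eta]$ and $[v]^\partial$ of $T$. The coboundary of $\eta\otimes t^{-k}$ gives the relation
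\begin{equation}\label{eq:cob}
[\theta\eta]+t[\eta]+[\eta(\alpha)]^\partial=0.
\end{equation}
If $v\in I^{p,q}(\VV_\alpha)$, then $t^p[v]^\partial\in E$. Let $E_\partial\subset E$ be the span of these vectors, and $T_\partial=E_\partial\otimes\Ct$. The next lemma compares the Hodge grading with the algebraic classes.

\begin{lem}\label{lem:rational}
The $\C(t)$-vector space spanned by all the $[\eta]$ and $[v]^\partial$ is $E\otimes\C(t)$.
\end{lem}

\begin{proof}
The classes $[\eta]_0$ and $[v]^\partial_0$ span $M_0$. Choose $r$ of them that form a basis. The corresponding elements of $T$ are linearly independent over $\Ct$: normalize a relation so that its coefficients lie in $\C[[t]]$ and do not all vanish at $0$, and take the component of index $0$. So it suffices to show that $[\eta]\in E\otimes\C(t)$.

Let $\overline\cV$ be the canonical extension of $\cV$ to $\mathbb P^1$, whose residues have eigenvalues in $[0,1)$. Suppose first that $\eta$, as a section of $\overline\cV$, has no pole at $0$ or $\infty$. Let $a\in\Sigma$ and $x=z-a$. For $j\ge1$, the operator $\nabla_t=\nabla+t\,\dd z/z$ induces on $x^{-j}\overline\cV[t]/x^{-j+1}\overline\cV[t]$ the map $(\operatorname{Res}_a\nabla-j)\,\dd x/x$, which is invertible. By induction on the order of the pole, there is a meromorphic section $\xi_a$ of $\overline\cV[t]$ near $a$ such that $\eta\,\dd z/z-\nabla_t\xi_a$ has a logarithmic pole at $a$.

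Cover $\mathbb P^1$ by $\mathbb P^1\setminus\Sigma$ and by small discs around the points of $\Sigma$. The class $[\eta]_k$ is represented in the logarithmic complex by a \v Cech cocycle whose components are, up to sign,
$$t^{-k}\eta\,\frac{\dd z}z,\qquad t^{-k}\Big(\eta\,\frac{\dd z}z-\nabla_t\xi_a\Big),\qquad t^{-k}\xi_a .$$
The $\xi_a$ are polynomials in $t$ that do not depend on $k$. So this cocycle lies in $\Fil^{k-c}$ with $c$ independent of $k$. By (H1), $[\eta]\in E\otimes\C[t,t^{-1}]$.

Now let $\eta$ be arbitrary. The operator $\theta$ does not increase the order of a pole at $0$ or $\infty$, and it acts on the leading coefficient through a constant matrix. By repeated use of the Cayley--Hamilton theorem, there is a nonzero polynomial $b$ such that $b(\theta)\eta$ has no pole at these two points. By \eqref{eq:cob},
\begin{equation}\label{eq:banded}
b(-t)[\eta]\in E\otimes\C[t,t^{-1}].\qedhere
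\end{equation}
\end{proof}

Any linear form $\delta$ on $M$ defines a $\Ct$-linear map
$$\per_\delta:T\to\Ct,\qquad\per_\delta(x)=\sum_k\langle\delta,x_k\rangle t^k.$$
We obtain such forms as follows. Let $\mathfrak l$ be a loop in $U$ based at $\alpha$, let $\gamma'$ be a flat section of $\VV_\C^\vee$ along $\mathfrak l$, and let $g\in\C[[X]]$. Consider the map which sends a section $x$ of $\VV\otimes\LL_S$ to the coefficient of $t^0$ in $g(2\pi it)(z/\alpha)^t\langle\gamma',x\rangle$. It is a flat linear form along $\mathfrak l$. It defines classes in $H_1(U,\{\alpha\};(\VV\otimes\LL_S)^\vee_\C)$ which are compatible as $S$ varies, hence a linear form $\delta$ on $M$. We have
\begin{equation}\label{eq:loop}
\per_\delta[\eta]=g(2\pi it)\int_{\mathfrak l}(z/\alpha)^t\langle\gamma',\eta\rangle\frac{\dd z}z .
\end{equation}
If $\gamma'$ and $g$ have algebraic (resp. real) coefficients, so does the homology class $\delta$.

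We apply this to the loop which goes back along $\fp$, turns once around $0$ and returns to $\alpha$. We take $\gamma'=\gamma$ and $g(X)=X/(e^{2\pi i\beta}e^X-1)\in\Qbar[[X]]$. The integral in \eqref{eq:loop} is then $(e^{2\pi i(\beta+t)}-1)y_\eta(t)$. We call $\widetilde\gamma$ the resulting form and write $\per=\per_{\widetilde\gamma}$. Thus
\begin{equation}\label{eq:per}
\per[\eta]=2\pi it\,y_\eta(t),\qquad\per[v]^\partial=-2\pi it\,\langle\gamma(\alpha),v\rangle .
\end{equation}

We define $\mathbf F_n^{[s]}$ as the formal period given by the de Rham class $[z^n\omega]_s\in M_s$ and the homology class $\widetilde\gamma$. By \eqref{eq:gen} and \eqref{eq:per}, its value is \eqref{eq:value}.

\medskip

For $\lambda\in\C^*$, let $h(\lambda)$ act by $\lambda^p$ on each $I^{p,q}$. Let $\cG$ be the group of functorial automorphisms generated by $\tau$ and the $h(\lambda)$, and set
$$\cN=\{x\in M:\ \langle\widetilde\gamma,gx\rangle=0\text{ for all }g\in\cG\}.$$
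This space is stable under $\cG$. In particular it is the direct sum of the $\cN\cap M^p$.

\begin{lem}\label{lem:formal}
If $\sum a_{n,s}\mathbf F_n^{[s]}=0$ with $a_{n,s}\in\Qbar$, then $\sum a_{n,s}[z^n\omega]_s\in\cN$.
\end{lem}

\begin{proof}
Let $g\in\cG$. Pullbacks and connecting maps are morphisms of mixed Hodge structures, so they commute with $g$. Hence the rule $(X,X',\omega,\gamma)\mapsto\langle\gamma,g\omega\rangle$ respects the relations that define formal periods. It is multiplicative and does not vanish on the symbol of $2\pi i$. So it defines a $\Qbar$-linear map on formal periods, which sends $\mathbf F_n^{[s]}$ to $\langle\widetilde\gamma,g[z^n\omega]_s\rangle$.
\end{proof}

Finally, we introduce the following subspaces of $E$:
$$N_p=\{x\in E:\ x_p\in\cN\},\qquad E_0=\{x\in E:\ \per(x)\in\C(t)\}.$$
The next statement is the core of the paper. It says that relations of high degree come from identities between functions.

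\begin{prop}\label{prop:main}
If \eqref{eq:star} holds, there is $p_1$ such that $N_p\subset E_0$ for all $p\ge p_1$.
\end{prop}

\subsection{Proof of Theorems \ref{th:formal} and \ref{th:values}}

\begin{proof}[Proof of Theorem~\ref{th:formal}]
\textbf{a)} By \eqref{eq:banded}, there are a nonzero polynomial $b$ and an integer $c\ge0$ such that $x=b(-t)[z\omega]$ satisfies $x_k\in\bigoplus_{|p-k|\le c}M^p$ for all $k$. The function $\per(x)=2\pi i\Omega\,t\,b(-t)y_1(t)$ is meromorphic on $\C$. It has infinitely many poles, and they are simple, real and nonzero. If $t_0$ is a pole of least modulus, the $k$-th Taylor coefficient is therefore
$$\langle\widetilde\gamma,x_k\rangle=t_0^{-k}\big(c_1+(-1)^kc_2+o(1)\big),\qquad c_1\ne0 .$$
So it is nonzero for all large $k$ in some arithmetic progression of difference $2c+2$.

For these $k$, the $x_k$ have components in disjoint sets of degrees, and none of them lies in $\cN$. As $\cN$ is graded, they are linearly independent modulo $\cN$. For large $k$, $x_k$ is a combination of the $[z\omega]_s$ with $1\le s\le k$. By Lemma~\ref{lem:formal}, the span of $\mathbf F_1^{[1]},\dots,\mathbf F_1^{[S]}$ has dimension at least $S/(2c+2)-O(1)$.

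\textbf{b)} Let $\pi:T\to(E/E_0)\otimes\Ct$ be the projection. By Lemma~\ref{lem:rational}, the vectors $\pi[z^n\omega]$, $1\le n\le\rho$, lie in $(E/E_0)\otimes\C(t)$. They are linearly independent over $\C(t)$. Indeed $\per$ maps $E_0\otimes\C(t)$ into $\C(t)$, so a relation would contradict Lemma~\ref{lem:upper}~\textbf{a)}. Their matrix thus has a left inverse over $\C(t)$.

Suppose that $\sum_{n=1}^\rho\sum_sa_{n,s}\mathbf F_n^{[s]}=0$. Put $a_n(t)=\sum_sa_{n,s}t^{-s}$ and $x=\sum_na_n(t)[z^n\omega]$. By Lemma~\ref{lem:formal}, $x_0\in\cN$. The component of $x_0$ in $M^p$ is $x^{(-p)}_p$, so that $x^{(-p)}\in N_p$. By Proposition~\ref{prop:main}, $\pi(x)$ has a pole of order less than $p_1$ at $t=0$. Applying the left inverse, we find that the $a_n(t)$ have poles of order less than some $s_0$ which does not depend on the relation. Hence $a_{n,s}=0$ for $s\ge s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:values}]
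Under the conjecture, the numbers \eqref{eq:value} satisfy the same $\Qbar$-linear relations as the $\mathbf F_n^{[s]}$. The lower bounds follow from Theorem~\ref{th:formal}, and the upper bound is Lemma~\ref{lem:upper}~\textbf{b)}.
\end{proof}

\section{Results on difference equations of Poincar\'e type}\label{sec:poincare}

\subsection{The type of a function or of a sequence}

Let $\mathcal F$ be either the field of meromorphic functions on $\C$, or the ring of complex sequences indexed by an integer $t$, modulo those which vanish for large $t$. In both cases $\mathcal F$ is a $\C(t)$-algebra, with the automorphism $(\sigma y)(t)=y(t+1)$. Let $\cO_\infty\subset\C(t)$ be the discrete valuation ring of functions that are finite at $\infty$.

A \emph{lattice} is a finitely generated $\cO_\infty$-module $\Lambda\subset\mathcal F$ such that $\sigma\Lambda=\Lambda$. Its \emph{spectrum} is the set of eigenvalues of $\sigma$ on the $\C$-vector space $\Lambda/t^{-1}\Lambda$.

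\begin{defi}
Let $w>0$. An element $y\in\mathcal F$ is \emph{of type $w$} if $y\in\C(t)\Lambda$ for some lattice $\Lambda$ whose spectrum consists of numbers with modulus in $wG_\Sigma$.
\end{defi}

For instance $c^t$ is of type $|c|$. For a meromorphic function $y$, we put $y^*(t)=\overline{y(-\bar t)}$; the same notation applies to formal Laurent series.

\begin{lem}\label{lem:type}
\begin{enumerate}
\item The elements of type $w$ form a $\C(t)$-vector space. The product of elements of types $w$ and $w'$ is of type $ww'$.
\item If a function $y$ is of type $w$, then $y^*$ is of type $1/w$. If a sequence $y$ is of type $w$, then $y(Dt+m)$ is of type $w^D$ for all integers $D\ge1$ and $m$.
\item If $y^{(1)}+\dots+y^{(k)}=0$, where the $y^{(j)}$ have types that are pairwise distinct modulo $G_\Sigma$, then all the $y^{(j)}$ are zero.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{a)} The lattices $\Lambda+\Lambda'$ and $\Lambda\Lambda'$ are quotients of $\Lambda\oplus\Lambda'$ and $\Lambda\otimes\Lambda'$.

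\textbf{b)} Both operations send lattices to lattices. The first is antilinear and turns $\sigma^{-1}$ into $\sigma$. The second turns $\sigma^D$ into $\sigma$.

\textbf{c)} It is enough to show that if $V=\C(t)\Lambda\cap\C(t)\Lambda'$ is nonzero, then the spectra of $\Lambda$ and $\Lambda'$ meet. The lattices $\Lambda_1=\Lambda\cap V$ and $\Lambda_1'=\Lambda'\cap V$ span $V$, and their spectra are contained in those of $\Lambda$ and $\Lambda'$. Multiplying $\Lambda_1$ by a power of $t$ does not change its spectrum. So we may assume that $\Lambda_1\subset\Lambda_1'$ and $\Lambda_1\not\subset t^{-1}\Lambda_1'$. The map $\Lambda_1/t^{-1}\Lambda_1\to\Lambda_1'/t^{-1}\Lambda_1'$ is then nonzero and commutes with $\sigma$, which gives a common eigenvalue.
\end{proof}

\begin{lem}\label{lem:typeone}
\begin{enumerate}
\item Let $\eta\mapsto J(\eta;t)$ be a $\C$-linear map from $\cV(U)$ to meromorphic functions such that $J(z\eta;t)=J(\eta;t+1)$ and $J(\theta\eta;t)=-tJ(\eta;t)$. Then every $J(\eta;t)$ is of type $1$.
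\item For every $\eta\in\cV(U)$, the sequence $(a_m(\eta))_m$ is of type $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=\sum_{j=0}^\ell z^jQ_j(\theta)$ be an operator of order $d$ which annihilates $\eta$. In case \textbf{a)}, the function $y=J(\eta;\cdot)$ satisfies
\begin{equation}\label{eq:diff}
\sum_{j=0}^\ell Q_j(-t-j)\,\sigma^jy=0 .
\end{equation}
We use this for two choices of $P$.

First take the minimal operator of $\eta$. It is regular singular at $0$ and $\infty$. By Fuchs' criterion, it can be written with $\deg Q_0=\deg Q_\ell=d$. Then \eqref{eq:diff} shows that $\Lambda=\sum_{j\in\Z}\cO_\infty\sigma^jy$ is finitely generated, hence is a lattice.

Next, $\cV(U)$ is a noetherian $\cO(U)$-module. So $\eta$ is annihilated by a monic polynomial in $\theta$ with coefficients in $\cO(U)$. Clearing denominators, we get an operator $P$ whose leading coefficient $\chi(z)$ has all its nonzero roots in $\Sigma$. Dividing \eqref{eq:diff} and its shifts by $t^d$, we see that $\chi(\sigma)$ annihilates $\Lambda/t^{-1}\Lambda$. Since $\sigma$ is invertible, the spectrum of $\Lambda$ is contained in $\Sigma$.

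In case \textbf{b)}, the equation is $\sum_jQ_j(m-j+\beta)a_{m-j}(\eta)=0$. The same argument applies with $\sigma^{-1}$ in place of $\sigma$.
\end{proof}

\subsection{Independence of dilated generating series}

Let $\cY$ be the $\C(t)$-vector space spanned by $1$ and the $y_\eta$. By Lemma~\ref{lem:rational} and \eqref{eq:per}, we have $\per(E)\subset\cY$.

\begin{prop}\label{prop:dilates}
Assume \eqref{eq:star}. Let $(f_{b,l})$ be a finite family of elements of $\cY$, indexed by distinct pairs $(b,l)$ with $b\in\C^*$ and $l\in\Z_{\ge0}$. If
$$\sum_{b,l}\Big(t\frac{\dd}{\dd t}\Big)^l\big(f_{b,l}(bt)\big)$$
is a rational function, then so is every $f_{b,l}$.
\end{prop}

\begin{proof}
By \eqref{eq:ipp}, every $f\in\cY$ can be written $Ry_\eta+R'$ with $R,R'\in\C(t)$. Its poles of large modulus are thus simple and of the form $-m-\beta$, with $m$ a large integer. The residue at such a point is $R(-m-\beta)a_m(\eta)\alpha^{m+\beta}$. By Lemma~\ref{lem:typeone}, this sequence is of type $|\alpha|$. If it vanishes for large $m$, then $R=0$ or $y_\eta$ is rational, so $f$ is rational.

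Suppose that some $f_{b_1,l}$ is not rational, and take $l$ maximal with this property. Let $r_b(m)$ be the residue of $f_{b,l}$ at $-m-\beta$, with $r_b(m)=0$ if $m$ is not an integer. For $m$ large, look at the point $t_0=-(m+\beta)/b_1$. Only the terms of index $l$ with $b/b_1\in\Q_{>0}$ can have a pole of order $l+1$ there. The coefficient of $(t-t_0)^{-l-1}$ in the sum vanishes, which gives
$$\sum_{b/b_1\in\Q_{>0}}\frac1b\;r_b\Big(\frac b{b_1}(m+\beta)-\beta\Big)=0 .$$

Let $D$ be a common denominator of these ratios $b/b_1$. Write $m=Dk+m_0$ with $m_0$ fixed. For each $b$, the argument of $r_b$ is an integer for all $k$ or for none. By Lemma~\ref{lem:type}~\textbf{b)}, the term of index $b$ is a sequence in $k$ of type $|\alpha|^{Db/b_1}$. By \eqref{eq:star}, these types are pairwise distinct modulo $G_\Sigma$. Lemma~\ref{lem:type}~\textbf{c)} shows that $r_{b_1}(Dk+m_0)=0$ for large $k$. This holds for every $m_0$, so $f_{b_1,l}$ is rational, a contradiction.
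\end{proof}

\section{Determination of the formal relations}\label{sec:relations}

In this section we assume \eqref{eq:star} and prove Proposition~\ref{prop:main}.

The operator $\tau$ commutes with $t$ on $M$, so it acts $\Ct$-linearly on $T$. By (H2), it can be written
$$\tau=1+\sum_{j\ge1}t^j\tau_j,\qquad\tau_j\in\operatorname{End}(E),$$
where $(\tau_jx)_k$ is the component of $\tau x_{k+j}$ in $M^k$. Since $\cN$ is graded and stable under $\tau$,
\begin{equation}\label{eq:lower}
\tau_jN_p\subset N_{p-j}.
\end{equation}
The fibre of $\LL_S$ at $\alpha$ is split, so $\tau[v]^\partial=[\tau v]^\partial$. Hence $T_\partial$ is stable under $\tau$, and $E_\partial$ is stable under the $\tau_j$. Note also that $E_\partial\subset E_0$ by \eqref{eq:per}.

\subsection{Invertibility of $\tau-1$}

\begin{prop}\label{prop:invertible}
The operator $\tau-1$ is invertible on $T/T_\partial$.
\end{prop}

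\begin{proof}
We express $\tau$ in terms of the periods of closed cycles.

\smallskip
\emph{The real structure.} As $2\pi it$ is a real operator on $M$, the formula $(\bar x)_k=(-1)^k\overline{x_k}$ defines an antilinear involution of $T$. If $\delta$ is a real linear form on $M$, then
\begin{equation}\label{eq:conj}
\per_\delta(\bar x)=\per_\delta(x)^* .
\end{equation}
The space $E$ is spanned by vectors $x$ such that $x_k\in I^{k,k+d}$ for some $d$ and all $k$. For such a vector, (H2) gives $\overline{\tau x_k}\in I^{k+d,k}$, that is $t^d\,\overline{\tau x}\in E$. Consequently
\begin{equation}\label{eq:tauconj}
\overline{\tau x}\in E\otimes\C[t,t^{-1}]\qquad\text{for all }x\in E.
\end{equation}

\emph{Closed cycles.} In the construction leading to \eqref{eq:loop}, take $g=1$. Let $\mathfrak l$ run through free generators of $\pi_1(U,\alpha)$, and let $\gamma'$ run through a real basis of $\VV_\alpha^\vee$. We get $r$ real linear forms on $M$ whose restrictions to $M_0$ are a basis of its dual. The associated maps $\per_\delta$ are therefore a basis of the dual of $T$.

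For real $v$, their values on $[v]^\partial$ are boundary terms, which belong to $\R[e^{\pm2\pi it}]$. So the annihilator of $T_\partial$ has a basis $\per_{\delta_1},\dots,\per_{\delta_{r'}}$ made of combinations of these maps with coefficients in $\R[e^{\pm2\pi it}]$. The forms $\delta_i$ are again real.

Put $J_i(\eta;t)=\alpha^t\per_{\delta_i}[\eta]$. By \eqref{eq:loop}, this is a combination of integrals $\int_{\mathfrak l}z^t\langle\gamma',\eta\rangle\,\dd z/z$ with entire $1$-periodic coefficients. Hence it is entire, and $J_i(z\eta;t)=J_i(\eta;t+1)$. By \eqref{eq:cob}, we also have $J_i(\theta\eta;t)=-tJ_i(\eta;t)$. Lemma~\ref{lem:typeone} shows that $J_i(\eta;t)$ is of type $1$.

\smallskip
\emph{The determinant.} Let $e_1,\dots,e_{r'}\in E$ lift a basis of $E/E_\partial$. The matrix $\Gamma=(\per_{\delta_i}(e_j))_{i,j}$ is invertible. By Lemma~\ref{lem:rational}, $\Gamma=\alpha^{-t}\Gamma_1$, where the entries of $\Gamma_1$ are meromorphic functions of type $1$.

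By \eqref{eq:tauconj}, the coordinates of the vectors $\overline{\tau e_j}$ modulo $T_\partial$ form a matrix $R$ with entries in $\C[t,t^{-1}]$. Let $\Xi$ be the matrix of $\tau$ on $T/T_\partial$. By \eqref{eq:conj}, $\Gamma\Xi=\Gamma^*R^*$, where $*$ is applied to each entry. Since $\alpha^t(\alpha^{-t})^*=|\alpha|^{2t}$, we obtain
$$\det\Gamma_1\cdot\det(\Xi-1)=\det\big(|\alpha|^{2t}\,\Gamma_1^*R^*-\Gamma_1\big)=\sum_{k=0}^{r'}|\alpha|^{2kt}D_k(t).$$
The functions $D_k$ are of type $1$, and $D_0=\pm\det\Gamma_1\ne0$. The terms of the last sum have types $|\alpha|^{2k}$, which are pairwise distinct modulo $G_\Sigma$ by \eqref{eq:star}. By Lemma~\ref{lem:type}~\textbf{c)}, the sum is nonzero.
\end{proof}

\subsection{Recurrent families of relations}

We call \emph{word} a product $B=\tau_{j_1}\cdots\tau_{j_k}$, and we put $\deg B=j_1+\dots+j_k$. The empty word is the identity. By \eqref{eq:lower}, $BN_p\subset N_{p-\deg B}$.

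\begin{lem}\label{lem:words}
Let $B$ be a nonempty word. There is $p(B)$ such that $B'B^rN_p\subset E_0$ for every $p\ge p(B)$ and every word $B'$.
\end{lem}

\begin{proof}
Let $m=\deg B$. Since $r=\dim E$, the operator $B$ is invertible on $E_B=B^rE$. It maps $N_{p+m}\cap E_B$ injectively into $N_p\cap E_B$. So the dimension of $N_p\cap E_B$ does not increase along a residue class of $p$ modulo $m$, and it is eventually constant. These injections are thus bijective for all $p\ge p'$, say. We set $p(B)=p'+rm$.

Let $p\ge p(B)$ and $x\in N_p$. Then $x'=B^rx$ belongs to $N_{p-rm}\cap E_B$, and $B^{-i}x'\in N_{p-rm+im}$ for all $i\ge0$, the inverse being taken in $E_B$. Put $p_0=p-rm-\deg B'$. For $k\ge p_0$, define
$$w_k=\begin{cases}B'B^{-i}x'&\text{if }k=p_0+im\text{ with }i\in\Z_{\ge0},\\0&\text{otherwise.}\end{cases}$$
Then $w_k\in N_k$. In particular, the coefficient of $t^k$ in $\per(w_k)$ is zero.

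By the Cayley--Hamilton theorem, $(w_k)$ satisfies a linear recurrence with constant coefficients whose characteristic roots are nonzero. So we can write it as a finite sum
$$w_k=\sum_{b,l}k^lb^kw_{b,l}\qquad(k\ge p_0),\qquad b\in\C^*,\quad w_{b,l}\in E.$$
Let $f_{b,l}=\per(w_{b,l})\in\cY$. For $k\ge p_0$, the coefficient of $t^k$ in
$$\sum_{b,l}\Big(t\frac{\dd}{\dd t}\Big)^l\big(f_{b,l}(bt)\big)$$
equals the coefficient of $t^k$ in $\per(w_k)$, which is zero. This function is therefore a Laurent polynomial. By Proposition~\ref{prop:dilates}, all the $w_{b,l}$ lie in $E_0$. Hence so does $w_{p_0}=B'B^rx$.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:main}}

The subspaces $\sum_{p\ge p'}N_p$ of $E$ decrease with $p'$. So they are all equal to one subspace $V$ for $p'\ge p_1$, say. By \eqref{eq:lower}, $V$ is stable under the $\tau_j$. We have to show that $V\subset E_0$. Put
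$$V'=E_\partial+\sum_{B,B'}B'B^rV,$$
where $B$ runs through the nonempty words and $B'$ through all words. This space is stable under the $\tau_j$, and $E_\partial\subset V'\subset V+E_\partial$. For each $B$, the space $V$ is spanned by the $N_p$ with $p\ge\max(p_1,p(B))$. Lemma~\ref{lem:words} therefore gives $V'\subset E_0$.

Suppose that $Q=(V+E_\partial)/V'$ is nonzero. The nonempty words act on $Q$ as a semigroup of nilpotent operators. By Levitzki's theorem \cite[Theorem 2.1.7]{RR}, such a semigroup can be put in strictly triangular form. So some nonzero vector of $Q$ is annihilated by all the $\tau_j$. Then $\tau-1$ is not injective on $Q\otimes\Ct$, which is a subquotient of $T/T_\partial$. This contradicts Proposition~\ref{prop:invertible}.

Hence $V\subset V'\subset E_0$. This proves Proposition~\ref{prop:main}, and completes the proof of Theorems~\ref{th:formal} and~\ref{th:values}.\qed

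\section{An unconditional linear bound}\label{sec:twosided}

The proof of Theorem~\ref{th:twosided} rests on the following lemma.

\begin{lem}\label{lem:twist}
Let $\lambda\in\C$ be transcendental. Let $\sum_k\kappa_kt^k\in\C[[t]]$ with $\kappa_0\ne0$, and write $e^{\lambda t}\sum_k\kappa_kt^k=\sum_k\kappa_k't^k$. Then, for every $S$,
$$\dim\Span_{\Qbar}(\kappa_0,\dots,\kappa_{S-1})+\dim\Span_{\Qbar}(\kappa'_0,\dots,\kappa'_{S-1})\ge S.$$
\end{lem}

\begin{proof}
Extend the degree valuation of $\Qbar(\lambda)$ to $\C$. We get an ultrametric absolute value $\|\cdot\|$, trivial on $\Qbar$, with $\|\lambda\|>1$. Put $u_k=\kappa_k\lambda^{-k}$ and $u_k'=\kappa_k'\lambda^{-k}$, so that
$$u_k'=\sum_{j\le k}\frac{u_j}{(k-j)!}.$$
Let $m_k=\max_{j\le k}\|u_j\|$. Let $I$ (resp. $I'$) be the set of $k<S$ such that $\|u_k\|=m_k$ (resp. $\|u_k'\|=m_k$). The numbers $m_k\|\lambda\|^k$ are positive and strictly increasing. So the $\kappa_k$ with $k\in I$ have distinct absolute values, and are linearly independent over $\Qbar$. The same holds for the $\kappa_k'$ with $k\in I'$. It remains to prove that $|I|+|I'|\ge S$.

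Let $[k_0,k_1]\subset[0,S-1]$ be a maximal interval of integers on which $m_k$ is constant, and let $Z=[k_0,k_1]\setminus I'$. We have $k_0\in I\cap I'$. It suffices to show that $|Z|<|I\cap[k_0,k_1]|$.

If this fails, let $k\ge k_0$ be minimal such that $Z$ and $I$ have the same number of elements in $[k_0,k]$. Call these elements $n_1<\dots<n_d$ and $j_1<\dots<j_d$ respectively. By minimality, $j_a\le n_a$ for every $a$. Let $v_b\ne0$ be the class of $u_{j_b}/u_{k_0}$ in the residue field, which has characteristic $0$. The reduction of $n_a!\,u'_{n_a}/u_{k_0}$ is zero, that is
$$\sum_{b=1}^d\binom{n_a}{j_b}\,j_b!\,v_b=0\qquad(1\le a\le d).$$
But the binomial determinant $\det\big(\binom{n_a}{j_b}\big)$ is positive when $j_a\le n_a$ for every $a$, by \cite{GV}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:twosided}]
The minimal operator of a $G$-function is Fuchsian, by the theorems of Chudnovsky and Katz (see \cite{DGS}). Term by term integration near $\infty$ then shows that $y^\infty$ is meromorphic on $\C$, and holomorphic for $\operatorname{Re}t\ll0$.

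The meromorphic function $\kappa(t)=\alpha^t\big(y_1(t)+y^\infty(t)\big)$ does not depend on $\alpha\in\Delta$. Indeed, replacing $\alpha$ with $\alpha'$ adds $\int_\alpha^{\alpha'}z^{t+\beta}F(z)\,\dd z$ to the first term and subtracts it from the second. Moreover $\kappa\ne0$, since $y_1$ has poles tending to $-\infty$. Let $e\in\Z$ be the order of $\kappa$ at $0$.

The first $S-e$ Taylor coefficients of $t^{-e}\alpha^{-t}\kappa(t)$ span a space of dimension at most $d_\alpha(S)$, and likewise for $\alpha'$. The two series differ by the factor $e^{\lambda t}$ with $\lambda=\log\alpha-\log\alpha'$. This number is transcendental by the Hermite--Lindemann theorem, so Lemma~\ref{lem:twist} applies.
\end{proof}

\section{Examples}\label{sec:examples}

We go through the functions considered in \cite[Section 5]{Lep}. Below, (KZ) marks the statements which assume the Kontsevich--Zagier conjecture.

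\subsection{Examples for which $\rho=1$}

\begin{itemize}
\item For $F(z)=1/(1-z)$, we obtain the Lerch functions $\sum_kz^k/(k+\beta+1)^s$. Here $\Sigma=\{1\}$. For every algebraic $\alpha$ with $|\alpha|\notin\{0,1\}$, the formal values of large weight are linearly independent, and the dimension is $S+O(1)$ (KZ).

\item Let $F={}_\nu F_{\nu-1}(a_1,\dots,a_\nu;b_1,\dots,b_{\nu-1};z)$ be non polynomial, with rational parameters such that $a_j\notin\Z$ and $b_j-a_j\notin\Z$ for $j<\nu$. Euler's integral, taken over Pochhammer contours, shows that $F$ is a period $G$-function with $\Sigma=\{1\}$. The conclusion is the same as above. For instance, if $\alpha$ is algebraic and $0<|\alpha|<1$, the numbers
$$\sum_{k=0}^\infty\frac{(1/3)_k(2/11)_k}{k!\,(1/6)_k}\,\frac{\alpha^k}{(7k+1)^s},\qquad s\ge s_0,$$
are linearly independent over $\Qbar$ (KZ).
\end{itemize}

\subsection{Examples for which $\rho\ge2$}

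\begin{itemize}
\item For $F(z)=\log(1-z)^2$, we have $\rho=2$ and $\Sigma=\{1\}$. The dimension is $2S+O(1)$ whenever $|\alpha|\ne1$ (KZ).

\item The generating series of the Ap\'ery numbers $\sum_j\binom kj^2\binom{k+j}j^2$ has $\rho=2$. It is a period of a family of K3 surfaces \cite{BP}, with $\Sigma\subset\{1,(\sqrt2\pm1)^4\}$. Condition \eqref{eq:star} holds as soon as $\alpha\bar\alpha$ is not an algebraic unit. So for every rational $\alpha\notin\{0,\pm1\}$, every $\beta$ and every branch, the dimension is $2S+O(1)$ (KZ).

\item For $F(z)=(1-6z+z^2)^{-1/2}$, we have $\rho=2$ and $\Sigma=\{3\pm2\sqrt2\}$. The conclusion is the same as for the Ap\'ery series.

This function also gives an unconditional example. Take $\Delta=\{0<\arg z<2\pi\}$ and $\beta=-1/2$, and let $\alpha$ be a non real algebraic number of modulus $1$. On $\Delta$ we have $F(1/z)=-zF(z)$ and $F(\bar z)=\overline{F(z)}$. The change of variable $z\mapsto1/\bar z$ then shows that $y^\infty$ is a constant multiple of $y_1^*$. Moreover, the values at $\bar\alpha$ are the conjugates of those at $\alpha$. Theorem~\ref{th:twosided} with $\alpha'=\bar\alpha$ and Lemma~\ref{lem:upper} give, for $\fp=[0,\alpha]$,
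$$S/4-O(1)\le\dim_\K\Phi_{\alpha,-1/2,S}\le2S+O(1).$$

\item Some condition such as \eqref{eq:star} is necessary. Take
$$F(z)=\frac1{1-z}+\frac1{1+z}+\frac1{1-z/2},\qquad\alpha=\frac12,\qquad\beta=0 .$$
Then $\rho=3$ and $|\alpha|\in G_\Sigma$. The values of weight $s$ are rational combinations of $1$, $\mathrm{Li}_s(1/2)$, $\mathrm{Li}_s(-1/2)$ and $\mathrm{Li}_s(1/4)$. The duplication formula relates the last three numbers, so that $\dim_\Q\Phi_{1/2,0,S}\le2S+1$.
\end{itemize}

\bigskip
\noindent\emph{Keywords}: $G$-functions, linear independence, formal periods, Mellin transform, mixed Hodge structures.

\medskip
\noindent\emph{2020 Mathematics Subject Classification}. Primary 11J72, 11J91; Secondary 14C30, 32G20, 39A06.

\end{document}
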